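\documentclass[11pt, leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\II{\mathrm{II}}
\def\cC{\mathcal{C}}
\def\rO{\mathrm{O}}
\def\diag{\operatorname{diag}}
\def\arcosh{\operatorname{arcosh}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{A Hilbert--Efimov Theorem in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete surface in $\R^{2+m}$ whose Gauss curvature and normal curvature satisfy $K\leq -1$ and $|K^\perp|\leq b|K|$ for some $b<1$. We prove that the mean curvature of $M$ is unbounded, and is not even $O(r\log r)$, whatever the codimension $m$. In particular, Bolotov's non-immersion theorem for the hyperbolic plane with flat normal bundle holds for variable curvature. The statement is false for $b=1$. It follows from a sharp estimate for the size of a negatively curved disc in an arbitrary Riemannian manifold. The proof uses an $\rO(2,m)$-connection whose spectral parameter varies over the surface and whose curvature lies in an invariant convex cone. Whether complete examples with rapidly growing mean curvature exist remains open.
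\end{abstract}

\maketitle

\section{Introduction}

Hilbert \cite{Hi} proved that the hyperbolic plane $H^2$ has no isometric immersion in $\R^3$. Efimov \cite{Ef} extended this to every complete surface with Gauss curvature $K\leq -1$, and Schlenker \cite{Sc} treated ambient 3-manifolds of pinched curvature under additional derivative bounds. Both classical theorems fail in higher codimension: $H^2$ immerses isometrically in $\R^6$ \cite{Bl}, in $\R^5$ \cite{Ro}, and in $\R^4$ \cite{OA,Gu}. The immersions in \cite{Ro} and \cite[Theorem B]{Gu} have bounded second fundamental form (see \cite{DOV} for the former).

Obstructions reappear when the normal bundle is flat. Nikolayevsky \cite{Ni} showed that a complete hyperbolic manifold immersed in this way is simply connected. Bolotov \cite{Bo} showed that its mean curvature is unbounded, and Dajczer, Onti and Vlachos \cite{DOV} that its second fundamental form grows exponentially. See also \cite{Am} for surfaces in $\R^4$. The proofs in \cite{Ni,Bo,DOV} depend on the flat metric defined by the principal co-ordinates, which requires both constant curvature and an exactly flat normal bundle.

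This leaves two questions. Can Efimov's step from constant to variable curvature be taken in higher codimension, at least when the mean curvature is bounded? And how much normal curvature must a complete negatively curved surface of bounded mean curvature have? In this paper we answer both.

Let $f:M\to N^{2+m}$ be a smooth immersion of a surface in a Riemannian manifold, $\II$ its second fundamental form, $H$ its mean curvature vector, and $(e_1,e_2)$ an orthonormal tangent frame. We write $\|B\|$ for the operator norm of a linear map, $\|B\|_1$ for the sum of its singular values, and $|\II|^2=\sum_{i,j}|\II(e_i,e_j)|^2$. Let $R^\perp$ be the curvature of the normal bundle $\nu(M)$ evaluated on $(e_1,e_2)$. The \emph{normal curvature} is $|K^\perp|=\|R^\perp\|$. Let $J$ be the rotation of $TM$ with $Je_1=e_2$, and decompose the curvature tensor of $N$ along $TM\oplus\nu(M)$ as
\[\bar R(e_1,e_2)=\begin{pmatrix}-\bar KJ&-\bar B^T\\ \bar B&\bar C\end{pmatrix}.\]

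\begin{definition}
The \emph{curvature margin} of $f$ is the function
\[\kappa=-K-|K^\perp|-\epsilon,\qquad \epsilon=\max(0,-\bar K)+\|\bar C\|+\tfrac12\|\bar B\|_1.\]
\end{definition}

In Euclidean space $\kappa=-K-|K^\perp|$. In a space of constant curvature $c$ we have $\epsilon=\max(0,-c)$. If $\|\bar R(v,w)\|\leq\rho$ for all orthonormal $v,w$, then $\epsilon\leq 3\rho$.

Our main result, Theorem \ref{disc}, bounds the size of a disc with $\kappa>0$. Its constants are sharp and do not depend on the codimension. We deduce the following:
\begin{enumerate}
\item Let $M\subset\R^{2+m}$ be complete with $K\leq-1$ and $|K^\perp|\leq b|K|$, where $b<1$. If $h(r)$ is the maximum of $|H|$ on the ball of radius $r$ about a fixed point, then
\[\int_0^\infty\frac{\d r}{1+h(r)}<\infty.\]
The same holds for complete surfaces with flat normal bundle and $\sup K<\min(0,c)$ in a space of constant curvature $c$.
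\item Statement (1) is false for $b=1$.
\item If the curvature of $N$ is bounded by $\rho$ as above, then $N$ contains no complete surface with bounded second fundamental form and $\sup(K+|K^\perp|)<-3\rho$.
\end{enumerate}
Thus every isometric immersion of $H^2$ in a Euclidean space with bounded mean curvature has $\sup|K^\perp|\geq1$. We also obtain an obstruction that needs no bound on $\II$. An annulus with $K+|K^\perp|\leq0$ cannot join an expanding surface of revolution to one of smaller slope.

In $\R^3$ statement (1) is contained in Efimov's theorem. In $\R^4$ it can be deduced from the two Gauss maps to $S^2$, whose Jacobians are proportional to $K\pm K^\perp$ (cf. \cite{HO}), because one of them would be a covering. There are no such maps for $m\geq3$, and we know of no earlier result for variable curvature in that range.

Next we describe what replaces the Gauss map. Multiplying the off-diagonal block of the Gauss--Weingarten connection by a parameter $\lambda$ is the standard way to form a Lax pair; see \cite{FP,Te}, and \cite{DT} for indefinite signature. We take the real form $\rO(2,m)$ and let $\lambda$ be a function on $M$. The resulting connection is not flat. However, if $\lambda$ varies slowly, its curvature lies in one of the invariant cones of Vinberg \cite{Vi} and Paneitz \cite{Pa}. This forces parallel null vectors to wind in a definite direction, so that a large region where $\lambda=0$ produces more than one turn. On a boundary where $\lambda$ is very large, we find a parallel null vector that makes at most one turn.

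The use of winding numbers to bound curvature goes back to Milnor \cite{Mi}; see \cite{BB} for their relation to invariant cones. Our substitution $\lambda=\tan\phi$ is analogous to the choice of potential in width estimates for scalar curvature \cite{Gr}.

We do not settle the problem, posed in \cite{Br,DOV}, of whether $H^n$ has an isometric immersion with flat normal bundle when no growth condition is imposed. That remains open even for $n=2$. In the special case of constant curvature and flat normal bundle, the growth rate in \cite{DOV} is stronger than ours.

\medskip
Section 2 computes the curvature of the connection and introduces the cone. Section 3 studies parallel null sections along loops. We prove the estimate for discs in section 4, and apply it to complete surfaces in section 5, where we also treat annuli.

\section{The $\rO(2,m)$-connection}

We assume that $M$ is oriented and that $(e_1,e_2)$ is a positive frame. Replacing $N$ by $N\times\R$ changes neither $\II$ nor $\kappa$, so we also assume $m\geq2$. Curvature tensors follow the convention $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$, so that $R(e_1,e_2)=-KJ$ on $TM$.

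Give $E=TM\oplus\nu(M)$ the bilinear form of signature $(2,m)$
\[(\sigma,\sigma')=\la X,X'\ra-\la\xi,\xi'\ra,\qquad \sigma=(X,\xi),\quad\sigma'=(X',\xi').\]
We call $X$ the \emph{tangent part} of $\sigma$. A non-zero null vector has non-zero tangent part. The skew endomorphisms of $E$ are
\begin{equation}\label{block}
Z=\begin{pmatrix}aJ&B^T\\ B&C\end{pmatrix},\qquad a\in\R,\quad C^T=-C.
\end{equation}
For a tangent vector $v$ set
\[S_v=\II(v,\cdot),\qquad \Phi_v=\begin{pmatrix}0&S_v^T\\ S_v&0\end{pmatrix}.\]
Let $\nabla^0$ be the direct sum of the Levi-Civita and normal connections. Each smooth function $\lambda$ on $M$ defines a connection
\[D=D^\lambda=\nabla^0+\lambda\Phi\]
that preserves $(\ ,\ )$. We denote its curvature, evaluated on $(e_1,e_2)$, by $F$.

\begin{proposition}\label{curv}
If $\lambda=\tan\phi$, then $F/(1+\lambda^2)$ has the form \eqref{block} with
\[a=-K+\bar K\sin^2\phi,\qquad B=S_{J\nabla\phi}+\bar B\sin\phi\cos\phi,\qquad C=R^\perp-\bar C\sin^2\phi.\]
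\end{proposition}

\begin{proof}
Since $J\nabla\lambda=e_1(\lambda)e_2-e_2(\lambda)e_1$, we have
\[F=\diag(-KJ,R^\perp)+\Phi_{J\nabla\lambda}+\lambda\big((\nabla^0_{e_1}\Phi)_{e_2}-(\nabla^0_{e_2}\Phi)_{e_1}\big)+\lambda^2[\Phi_{e_1},\Phi_{e_2}].\]
By the Codazzi equation, the coefficient of $\lambda$ is off-diagonal with lower left block $\bar B$. The Gauss and Ricci equations say that
\begin{equation}\label{gr}
[\Phi_{e_1},\Phi_{e_2}]=\diag\big((\bar K-K)J,\ R^\perp-\bar C\big).
\end{equation}
Now divide by $1+\lambda^2$ and use $\nabla\lambda=(1+\lambda^2)\nabla\phi$.
\end{proof}

\begin{definition}
A pair $\sigma,\sigma'\in E_p$ is \emph{positive} if it spans a totally isotropic plane and its tangent parts form a positive basis of $T_pM$. Let $\cC_p$ be the convex cone of skew endomorphisms $Z$ of $E_p$ such that $(Z\sigma,\sigma')\geq0$ for all positive pairs.
\end{definition}

For a non-zero null vector $\sigma=(X,\xi)$, define a linear functional on skew endomorphisms by
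\[\omega_\sigma(Z)=\frac{(Z\sigma,(JX,0))}{|X|^2}.\]
If $\dot\sigma=Z\sigma$ in a fixed fibre, then $\omega_\sigma(Z)$ is the angular velocity of $X$. Note that $\omega_\sigma(\diag(aJ,C))=a$ for every $\sigma$.

\begin{lemma}\label{cone}
The cones $\cC_p$ have the following properties:
\begin{enumerate}
\item[(a)] They are preserved by $D^\lambda$-parallel transport, for every $\lambda$.
\item[(b)] If $Z$ is given by \eqref{block} and $a\geq\|B\|_1+\|C\|$, then $Z\in\cC_p$.
\item[(c)] If $Z\in\cC_p$, then $\omega_\sigma(Z)\geq0$ for every non-zero null $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A totally isotropic plane projects isomorphically onto the tangent plane. Parallel transport preserves isotropy, so by continuity it preserves positivity of pairs.

(b) Since $Z$ is skew, the sign of $(Z\sigma,\sigma')$ is the same for all positive bases of a given isotropic plane. We may therefore take $\sigma=(u,n)$ and $\sigma'=(Ju,n')$ with $|u|=1$. Isotropy makes $n,n'$ orthonormal, and
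\[(Z\sigma,\sigma')=a+\la BJu,n\ra-\la Bu,n'\ra-\la Cn,n'\ra\geq a-\|B\|_1-\|C\|.\]
Here we used that $\la Bu_1,n_1\ra+\la Bu_2,n_2\ra\leq\|B\|_1$ for orthonormal pairs $u_1,u_2$ and $n_1,n_2$.

(c) Write $\sigma=(X,\xi)$, and choose $\xi'\perp\xi$ with $|\xi'|=|X|$. Both $(JX,\xi')$ and $(JX,-\xi')$ form a positive pair with $\sigma$. Average the two inequalities.
\end{proof}

\begin{corollary}\label{causal}
If $\lambda=\tan\phi$ and $\|S_{J\nabla\phi}\|_1\leq\kappa$, then $F\in\cC$ at every point.
\end{corollary}

\begin{proof}
By Proposition \ref{curv}, $a-\|B\|_1-\|C\|\geq\kappa-\|S_{J\nabla\phi}\|_1\geq0$. Apply Lemma \ref{cone}(b).
\end{proof}

\section{Closed null sections}

In this section $(e_1,e_2)$ is defined on all of $M$, and $S^1=\R/2\pi\mathbb{Z}$.

\begin{definition}
A \emph{closed null section} along a loop $S^1\to M$ is a nowhere zero null section $\sigma(t)$, $t\in\R$, with $\sigma(t+2\pi)=c\,\sigma(t)$ for some constant $c>0$. Its \emph{winding number} $w(\sigma)\in\mathbb{Z}$ is the number of turns made by its tangent part relative to $(e_1,e_2)$ over one period.
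\end{definition}

We first show how curvature enters when such a section is carried across a family of loops.

\begin{lemma}\label{transport}
Let $\gamma(s,t)$ be a smooth map $[0,R]\times S^1\to M$, and write the pull-back of the area form as $j\,\d t\wedge\d s$. Let $\sigma$ be a $D$-parallel closed null section along $\gamma(R,\cdot)$, and extend it by $D_s\sigma=0$. Then $\sigma_0=\sigma(0,\cdot)$ is a closed null section along $\gamma(0,\cdot)$ with $w(\sigma_0)=w(\sigma)$, and
\begin{equation}\label{zed}
D_t\sigma_0=Z(t)\sigma_0,\qquad Z(t)=\int_0^R j(s,t)\hat F(s,t)\,\d s.
\end{equation}
Here $\hat F(s,t)$ is the parallel transport of $F$ from $\gamma(s,t)$ to $\gamma(0,t)$ along the $s$-curve.
\end{lemma}

\begin{proof}
Parallel transport is linear and isometric, so each $\sigma(s,\cdot)$ is a closed null section. Its winding number is continuous in $s$, hence constant. Since $D_s\sigma=0$, we have $D_sD_t\sigma=-jF\sigma$. Integrate this from $s=0$ to $s=R$, where $D_t\sigma=0$.
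\end{proof}

We need the following algebraic fact to construct closed null sections for large $\lambda$.

\begin{lemma}\label{simple}
If $\kappa>0$ at $p$, then $S_v$ has two distinct singular values for every non-zero $v\in T_pM$.
\end{lemma}

\begin{proof}
The hypothesis implies
\begin{equation}\label{ext}
\bar K-K>|K^\perp|+\|\bar C\|\geq\|R^\perp-\bar C\|.
\end{equation}
Take $e_1=v/|v|$ and write $\II_{ij}=\II(e_i,e_j)$. By \eqref{gr},
\begin{gather*}
\bar K-K=|\II_{12}|^2-\la\II_{11},\II_{22}\ra,\\
(R^\perp-\bar C)\xi=\la\xi,\II_{12}\ra(\II_{11}-\II_{22})-\la\xi,\II_{11}-\II_{22}\ra\II_{12}.
\end{gather*}
Suppose that the singular values agree, so that $\II_{11}$ and $\II_{12}$ are orthogonal and have the same length $\ell$. If $\ell=0$, then $\bar K=K$. If $\ell>0$, then
\[\la(R^\perp-\bar C)\II_{12},\II_{11}\ra=\ell^2\la\II_{11}-\II_{22},\II_{11}\ra=\ell^2(\bar K-K).\]
Either case contradicts \eqref{ext}.
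\end{proof}

Let $\Delta_R$ denote the closed disc of radius $R$ about the origin in $\C$.

\begin{proposition}\label{large}
Suppose that $M=\Delta_R$ and $\kappa>0$. If $\lambda$ is equal to a sufficiently large constant on $\partial\Delta_R$, then the loop $\beta(t)=Re^{-it}$ carries a $D^\lambda$-parallel closed null section $\sigma$ with $|w(\sigma)|\leq1$.
\end{proposition}

\begin{proof}
For a tangent vector $v$ set
\[Q(v)=|S_ve_1|^2-|S_ve_2|^2+2i\la S_ve_1,S_ve_2\ra.\]
For $X=\cos\psi\,e_1+\sin\psi\,e_2$ we have
\[2|S_vX|^2=|S_ve_1|^2+|S_ve_2|^2+\operatorname{Re}\big(Q(v)e^{-2i\psi}\big).\]
By Lemma \ref{simple}, $Q(v)\neq0$ for $v\neq0$, and $|S_vX|$ is largest when $2\psi=\arg Q(v)$. Let $u(t)$ be a smooth choice of maximising unit vector for $v=\dot\beta(t)$.

\smallskip
\noindent{\bf Claim 1.} $u$ is $2\pi$-periodic and makes at most one turn.

Move the base point $\beta(t)$ radially to the origin, keeping the vector $\dot\beta(t)\in\C$ fixed. This does not change the winding number of $Q$ about $0$. At the origin, $Q$ is a complex-valued quadratic form, so the loop becomes $e^{-2it}p(e^{2it})$ for a polynomial $p$ of degree at most two. Its winding number is therefore $-2$, $0$ or $2$. Since the angle of $u$ is $\frac12\arg Q$, Claim 1 follows.

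\smallskip
Trivialise $\nu(M)$ by an orthonormal frame. In the rest of the proof a dot product, and the norm $|\cdot|$, refer to the positive definite inner product on $E$. Parallel sections along $\beta$ are the solutions of
\begin{equation}\label{ode}
\dot\sigma=(\lambda P(t)+W(t))\sigma,\qquad P=-\Phi_{\dot\beta},
\end{equation}
where $P$ is symmetric, $W$ is skew-symmetric, and both are periodic and independent of $\lambda$. The two largest eigenvalues of $P$ are the singular values $\mu_1>\mu_2\geq0$ of $S_{\dot\beta}$. The vector
\[z=\tfrac1{\sqrt2}\big(u,\,-S_{\dot\beta}u/\mu_1\big)\]
is a smooth periodic unit eigenvector for $\mu_1$. Write $\sigma=xz+y$ with $y\cdot z=0$.

\smallskip
\noindent{\bf Claim 2.} For large $\lambda$, a solution of \eqref{ode} that starts in the cone $\{x>0,\ |y|\leq x/2\}$ stays there, and $x$ is strictly increasing.

Let $L=\max(\|W\|+|\dot z|)$. As long as $x>0$, equation \eqref{ode} gives
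\[|\dot x-\lambda\mu_1x|\leq L|y|,\qquad y\cdot\dot y\leq\lambda\mu_2|y|^2+Lx|y|.\]
Take $\lambda$ so large that $\lambda(\mu_1-\mu_2)>3L$ for all $t$. Then $\dot x\geq(\lambda\mu_1-L/2)x>0$ in the cone. On its boundary $|y|=x/2$,
\[\frac{\d}{\d t}\log\frac{|y|}{x}\leq-\lambda(\mu_1-\mu_2)+2L+\frac L2<0.\]
This proves Claim 2.

\smallskip
The period map of \eqref{ode} thus acts continuously on the rays of this cone, which form a closed ball. By Brouwer's theorem it fixes a ray. So there is a solution $\sigma$ in the cone with $\sigma(t+2\pi)=c\,\sigma(t)$, and $c>1$ because $x$ increases. Since $(\sigma,\sigma)$ is constant, $\sigma$ is null. Its tangent part $X$ satisfies $\la X,u\ra\geq x/\sqrt2-x/2>0$. Hence $X$ makes the same number of turns as $u$, and $|w(\sigma)|\leq1$ by Claim 1.
\end{proof}

\section{Negatively curved discs}

\begin{theorem}\label{disc}
Let $f:\Delta_R\to N$ be an immersion with $\kappa>0$, and suppose that for some $r_0<R$
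\[\int_{\Delta_{r_0}}|K|\,\d A>2\pi.\]
Then there is no smooth function $\vartheta:\Delta_R\to[0,\pi/2]$ such that $\vartheta=0$ on $\Delta_{r_0}$, $\vartheta=\pi/2$ on $\partial\Delta_R$, and
\begin{equation}\label{grad}
\|\II(J\nabla\vartheta,\cdot)\|_1\leq\kappa.
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $\vartheta$ exists. For $0<\tau<1$ set $\lambda=\tan(\tau\vartheta)$. By \eqref{grad} and Corollary \ref{causal}, the curvature $F$ of $D^\lambda$ lies in $\cC$ everywhere. On $\partial\Delta_R$ the function $\lambda$ is the constant $\tan(\tau\pi/2)$. So for $\tau$ close to $1$, Proposition \ref{large} gives a parallel closed null section $\sigma$ along the boundary with $w(\sigma)\leq1$.

Apply Lemma \ref{transport} to $\gamma(s,t)=se^{-it}$. Here $j\geq0$, because the circles are traversed clockwise. The loop $\gamma(0,\cdot)$ is constant, so \eqref{zed} is the equation $\dot\sigma_0=Z(t)\sigma_0$ in the fibre over the origin. Hence
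\begin{equation}\label{wind}
2\pi w(\sigma)=\int_0^{2\pi}\omega_{\sigma_0}(Z)\,\d t=\int_0^{2\pi}\!\!\int_0^R\omega_{\sigma_0(t)}\big(\hat F(s,t)\big)\,j\,\d s\,\d t.
\end{equation}
By Lemma \ref{cone}(a) and (c), the integrand is non-negative.

On $\Delta_{r_0}$ we have $D=\nabla^0$. So for $s\leq r_0$ the endomorphism $\hat F$ is block diagonal with first block $-KJ$, and $\omega_{\sigma_0}(\hat F)=-K=|K|$. Now \eqref{wind} gives
\[2\pi\geq2\pi w(\sigma)\geq\int_{\Delta_{r_0}}|K|\,\d A>2\pi,\]
a contradiction.
\end{proof}

\begin{example}[Enneper's surface]
Neither of the constants $2\pi$ and $\pi/2$ can be lowered. For a surface in $\R^3$ with shape operator $A$, we have $\|\II(J\nabla\vartheta,\cdot)\|_1=|K|\,|A^{-1}\nabla\vartheta|$. So \eqref{grad} says that $\vartheta$ is 1-Lipschitz for the metric pulled back by the Gauss map.

The Gauss map of Enneper's surface is a diffeomorphism onto the sphere minus a point, and takes the discs $\Delta_r$ to concentric caps. Suppose that $\Delta_{r_0}$ is taken to the cap of radius $\psi$. Then $\int_{\Delta_{r_0}}|K|\,\d A=2\pi(1-\cos\psi)$. For large $R$, a radial function satisfying \eqref{grad} can rise from $0$ on $\Delta_{r_0}$ to any prescribed value less than $\pi-\psi$. Now let $\psi$ tend to $\pi/2$ from either side.
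\end{example}

\section{Complete surfaces and annuli}

We now apply Theorem \ref{disc} to functions of the distance from a point, and then use the cone once more with $\lambda$ constant.

\smallskip\noindent{\bf The radius estimate}\nopagebreak
\smallskip

For $p\in M$ let $B_r$ be the closed metric ball of radius $r$ about $p$, and set
\[\Lambda(r)=\max_{B_r}\frac{|\II|}{\kappa}.\]

\begin{theorem}\label{radius}
Let $f:M\to N$ be an immersed surface such that $\exp_p$ is defined on the closed ball of radius $R$. Suppose that $\kappa>0$ and $K\leq-\delta^2$ on $B_R$, where $\delta>0$, and that $R>r_1:=\delta^{-1}\arcosh2$. Then
\[\int_{r_1}^R\frac{\d r}{\Lambda(r)}\leq\frac{\pi}{\sqrt2}.\]
\end{theorem}

\begin{proof}
Since $K<0$ there are no conjugate points, so $f\circ\exp_p$ is an immersion of $\Delta_R\subset T_pM$. Its metric is $\d r^2+j^2\d t^2$ in polar co-ordinates, with $j\geq\delta^{-1}\sinh\delta r$. Hence for every $r_0>r_1$,
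\[\int_{\Delta_{r_0}}|K|\,\d A\geq2\pi(\cosh\delta r_0-1)>2\pi.\]
The function $\Lambda$ is non-decreasing, and is positive by Lemma \ref{simple}. If the conclusion fails, we can choose $r_0>r_1$ and a smooth non-decreasing function $\vartheta(r)$ with
\[\vartheta=0\ \text{ on }[0,r_0],\qquad\vartheta(R)=\frac\pi2,\qquad\vartheta'\leq\frac1{\sqrt2\,\Lambda}.\]
Since $\|S_v\|_1\leq\sqrt2\,|v|\,|\II|$ and $\exp_p(\Delta_r)=B_r$, this function satisfies \eqref{grad}. That contradicts Theorem \ref{disc}.
\end{proof}

\smallskip\noindent{\bf Complete surfaces}\nopagebreak
\smallskip

\begin{theorem}\label{complete}
Let $M$ be a complete immersed surface in $N$, and $h(r)=\max_{B_r}|H|$.
\begin{enumerate}
\item[(a)] If $N=\R^{2+m}$, $K\leq-1$, and $|K^\perp|\leq b|K|$ with $b<1$, then
\[\int_{\arcosh2}^\infty\frac{\d r}{\sqrt{1+2h(r)^2}}\leq\frac{\pi}{1-b}.\]
\item[(b)] If $N$ has constant curvature $c$, the normal bundle is flat, and $\sup K<\min(0,c)$, then $\int_0^\infty(1+h(r))^{-1}\d r<\infty$.
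\item[(c)] If $\|\bar R(v,w)\|\leq\rho$ for all orthonormal $v,w$, and $\II$ is bounded, then $\sup(K+|K^\perp|)\geq-3\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Gauss equation gives $|\II|^2=4|H|^2+2(\bar K-K)$.

(a) Here $\kappa\geq(1-b)|K|$ and $|K|\geq1$, so
\[\Lambda(r)\leq\frac{\sqrt{4h(r)^2+2}}{1-b}.\]
Apply Theorem \ref{radius} with $\delta=1$ and let $R\to\infty$.

(b) Here $\kappa=\min(0,c)-K$ has a positive lower bound, and $|\II|^2=4|H|^2+2\kappa+2\max(0,c)$. So $\Lambda$ is at most a constant multiple of $1+h$, and Theorem \ref{radius} applies.

(c) Otherwise $-K\geq\kappa\geq\delta^2$ for some $\delta>0$. Then $\Lambda$ is bounded, which contradicts Theorem \ref{radius} for large $R$.
\end{proof}

Since Theorem \ref{radius} is local, the curvature condition can be confined to a neighbourhood of infinity.

\begin{corollary}
Let $M$ be a complete non-compact surface in $\R^{2+m}$ with $\max_{B_r}|\II|=o(r)$. Then $\limsup(K+|K^\perp|)\geq0$ at infinity.
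\end{corollary}

\begin{proof}
If not, we may rescale so that $\kappa\geq1$ outside a compact set. For large $r$, apply Theorem \ref{radius} to the ball of radius $r$ about a point at distance $2r$ from $p$. This gives
\[r\leq\arcosh2+\frac\pi{\sqrt2}\max_{B_{3r}}|\II|=o(r),\]
which is absurd.
\end{proof}

\begin{example}[Complex curves]
Theorem \ref{complete}(a) fails for $b=1$. Immerse a non-hyperelliptic compact Riemann surface of genus three in its Jacobian, with a flat K\"ahler metric. The Gauss map is the canonical map, which is an immersion, so $K<0$ everywhere.

A complex curve has $\II_{22}=-\II_{11}$ and $\II_{12}=i\,\II_{11}$. Hence $H=0$ and $|K^\perp|=2|\II_{11}|^2=|K|$. After rescaling, the universal cover is a complete minimal surface in $\C^3$ with bounded second fundamental form, $K\leq-1$, and $|K^\perp|=|K|$.
\end{example}

\smallskip\noindent{\bf Annuli with rotational ends}\nopagebreak
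\smallskip

The immersion of $H^2$ in $\R^4$ in \cite[Theorem B]{Gu} is assembled from expanding surfaces of revolution. Before the derivative of the radius reaches $1$, a transition annulus triples the winding and divides that derivative by three. We show that every such transition has a point where $|K^\perp|>|K|$, in any codimension and however large $\II$ may be.

Call an immersion $f:[0,1]\times S^1\to\R^{2+m}$ \emph{rotational at the ends} if near $s=i$, for $i=0,1$, it agrees up to a rigid motion with
\[\big(\rho_i(s)\cos k_it,\ \rho_i(s)\sin k_it,\ g_i(s),\ 0,\ldots,0\big),\]
where $\rho_i>0$ and $k_i$ is a positive integer. The \emph{slope} $b_i\in[-1,1]$ is the value at $s=i$ of $\rho_i'/\sqrt{\rho_i'^2+g_i'^2}$.

\begin{theorem}
If $f$ is rotational at the ends, $K+|K^\perp|\leq0$, and $b_0>0$, then $b_1\geq b_0$.
\end{theorem}

\begin{proof}
The Gauss--Bonnet formula gives $2\pi(k_1b_1-k_0b_0)=-\int K\,\d A\geq0$, so $b_1>0$. Suppose that $b_1<b_0$. Set $a_i=\sqrt{1-b_i^2}$, and choose a constant $\lambda>0$ with
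\[b_1<\lambda a_1,\qquad b_0>\lambda a_0.\]
Orient the annulus by $(\partial_t,\partial_s)$ and take $e_1=f_t/|f_t|$. By Corollary \ref{causal}, $F\in\cC$ everywhere.

Along the circle $s=i$, let $n$ be the unit normal of the surface of revolution in its 3-space, with sign chosen so that $\II(e_1,e_1)=(a_i/\rho_i)n$. Complete $n$ to a normal frame by constant vectors. This frame is periodic and parallel along the circle. We also have $\II(e_1,e_2)=0$ and $\nabla_{e_1}e_1=-(b_i/\rho_i)e_2$. So in these frames $D_t=\d/\d t-Z_i$, where
\[Z_i=k_i\begin{pmatrix}b_iJ&B_i^T\\ B_i&0\end{pmatrix},\qquad B_iX=-\lambda a_i\la X,e_1\ra n.\]

The constant matrix $Z_1$ has the positive eigenvalue $\mu=k_1\sqrt{\lambda^2a_1^2-b_1^2}$. A corresponding eigenvector $z$ is null, because $Z_1$ is skew. Hence $\sigma=e^{\mu t}z$ is a parallel closed null section along $s=1$ with $w(\sigma)=0$.

By Lemma \ref{transport}, its transport to $s=0$ satisfies $w(\sigma_0)=0$ and $\dot\sigma_0=(Z_0+Z(t))\sigma_0$. Here $\omega_{\sigma_0}(Z(t))\geq0$ by Lemma \ref{cone}(a) and (c). Set $\eta=k_0(b_0-\lambda a_0)>0$. Since $\|B_0\|_1=\lambda a_0$, Lemma \ref{cone}(b) shows that $Z_0-\diag(\eta J,0)\in\cC$, so $\omega_{\sigma_0}(Z_0)\geq\eta$. The tangent part of $\sigma_0$ therefore turns with angular velocity at least $\eta$, which contradicts $w(\sigma_0)=0$.
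\end{proof}

\end{document}
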